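\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\avg}{{\int\!\!\!\!\!\!-}}

\begin{document}

\begin{center}
{\LARGE\textbf{Non-existence of approximable solutions\\[2mm]
of the 2D Navier-Stokes equation\\[2mm]
for large data in $\partial BMO$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{R\'esum\'e}

\medskip

Nous exhibons une donn\'ee de $\partial BMO(\R^2)$ dont les solutions r\'egularis\'ees tendent vers l'infini \`a chaque instant strictement positif. De plus, pour tout sch\'ema d'approximation continu et consistant, et pour une donn\'ee g\'en\'erique d'une grande boule, chaque solution de Leray est valeur d'adh\'erence des solutions approch\'ees.

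\bigskip

\textbf{Abstract}

\medskip

The two-dimensional Navier-Stokes equations are globally well posed in the closure of the Schwartz class in $\partial BMO=BMO^{-1}$. We show that solutions cannot be obtained by approximation in the whole of $\partial BMO$. We exhibit one periodic datum whose regularized solutions tend to infinity at every positive time and in every negative Sobolev norm. This holds for every nonnegative mollifier and every Fourier summation method with weights in $[0,1]$, so no subsequence converges. Moreover, for any continuous and consistent approximation scheme and a generic datum in a large ball, the approximate solutions accumulate at every Leray solution.

\section{Introduction}

\subsection{The Navier-Stokes equations}

The velocity $u$ and the pressure $p$ of a plane incompressible fluid of viscosity one satisfy
$$
(NS)\ \left\{\begin{array}{l}
\partial_t u-\Delta u+u\cdot\nabla u=-\nabla p\\
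\operatorname{div}u=0\\
u_{|t=0}=u_0 .
\end{array}\right.
$$
Our velocity fields are real, $2\pi$-periodic on $\R^2$, and of mean zero. Lebesgue and Sobolev norms are taken on $\T^2=\R^2/2\pi\Z^2$, with normalized measure.

\subsection{Leray solutions}

We use the following classical result, see \cite{CF}.

\begin{theo}\label{leray}
For divergence free $u_0\in L^2(\T^2)$, the system $(NS)$ has a unique solution in $C([0,\infty[,L^2)\cap L^2(\R^+,H^1)$. It is smooth for $t>0$, and up to $t=0$ if $u_0$ is smooth. For each $T$, the map $u_0\mapsto u$ is continuous from $L^2$ to $C([0,T],L^2)$.
\end{theo}

\subsection{The equation for the stream function}

Write $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ with $\psi$ of mean zero, and set $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. Then $(NS)$ reads
\begin{equation}\label{stream}
(\partial_t-\Delta)\psi=Q(\psi,\psi),\qquad Q(\psi,\psi)=-\Delta^{-1}\{\psi,\Delta\psi\},
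\end{equation}
where $Q$ is bilinear and symmetric. We have $Q(e^{ik\cdot x},e^{il\cdot x})=q(k,l)e^{i(k+l)\cdot x}$, with $q(k,-k)=0$ and otherwise
\begin{equation}\label{symbol}
q(k,l)=\frac{(k\wedge l)(|l|^2-|k|^2)}{2|k+l|^2}
=\frac{(k\wedge e)(l\cdot e)+(l\wedge e)(k\cdot e)}{2},\qquad e=\frac{k+l}{|k+l|}.
\end{equation}
In particular $|q(k,l)|\le|k||l|$. As in Lei and Lin \cite{LL}, we work with the norms
$$
|f|_s=\sum_{k\in\Z^2}\max(1,|k|)^s\,|\hat f(k)|,\qquad s\ge0 .
$$
They satisfy $|fg|_s\le2^s|f|_s|g|_s$, $|f|_1^2\le|f|_0|f|_2$ and $|Q(f,g)|_0\le|f|_1|g|_1$.

\subsection{Large data in critical spaces}

Koch and Tataru \cite{KT} solved $(NS)$ for small data in $\partial BMO$, the space of derivatives of $BMO$ functions. In the plane the energy is scale invariant, and Gallagher and Planchon \cite{GP} used this to treat large data in critical Besov spaces with finite indices. Germain then reached the following statement.

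\begin{theo}[P. Germain \cite{Ger}]
A divergence free field in the closure of the Schwartz class in $\partial BMO(\R^2)$ gives rise to a global solution of $(NS)$, with $\|u(t)\|_{\partial BMO}\le C(u_0,\delta)(1+t^\delta)$ for all $\delta>0$.
\end{theo}

The same holds for data at a small distance from this closure. The article \cite{Ger} ends by leaving open the existence of a solution for a general datum of $\partial BMO$. Whether existence can fail for large critical data in the plane is raised again in \cite{AGKR}.

\subsection{Inverse cascades}

High frequencies can feed a low one. Bourgain and Pavlovi\'c \cite{BP} added up many such contributions to obtain norm inflation in $\dot B^{-1}_{\infty,\infty}$. This accumulation cannot diverge for data bounded in $\partial BMO$ if each contribution is made in a single step.

Transfers through several successive scales are more recent. They give non-uniqueness for large data in $\partial BMO$, due to Coiculescu and Palasek \cite{CP} in dimension three and to Miao, Nie and Ye \cite{MNY} in dimension two. They also give solutions which receive energy from infinite frequency, due to Cheskidov, Dai and Palasek \cite{CDP}. See also Cheskidov and Hou \cite{CH} on global smooth solutions with data of infinite energy.

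The work closest to ours is that of Palasek \cite{Pal}. He constructs a sequence of smooth data on $\T^3$, bounded in $\partial BMO$, whose solutions approach arbitrarily large shear flows. The amplitude is squared at each step of a finite cascade, and we borrow this mechanism. He also remarks that one should be able to approach any global solution. His theorem excludes a priori estimates. It does not decide whether the approximations of a fixed datum converge, which is the question studied here.

\section{Study of $(NS)$ for $u_0\in\partial BMO$}

\subsection{Main results}

We measure $u_0=\nabla^\perp\psi_0$ by
$$
\|\psi_0\|_*=\sup_D\Big(\avg_D\Big|\psi_0-\avg_D\psi_0\Big|^2\Big)^{1/2},
$$
where $D$ runs over the discs of $\R^2$. This is a norm on $BMO$ modulo constants, so it controls $\|u_0\|_{\partial BMO}$.

A \emph{regularization} is a family of Fourier multipliers $m_\epsilon$ on $\Z^2$ such that
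$$
|m_\epsilon|\le1,\quad m_\epsilon(-k)=\overline{m_\epsilon(k)},\quad \sup_k|k|\,|m_\epsilon(k)|<\infty,\quad m_\epsilon(k)\underset{\epsilon\to0}{\longrightarrow}1,
$$
and which is of one of the following two types:
\begin{itemize}
\item[(a)] $m_\epsilon\ge0$, as for the heat semigroup, sharp truncations or Fej\'er means;
\item[(b)] $m_\epsilon(k)=\hat\rho(\epsilon k)$, where $\rho$ is a probability density in the Schwartz class.
\end{itemize}
For $\psi_0\in L^2$ we denote by $u^\epsilon$ the Leray solution with datum $m_\epsilon(D)u_0$. Throughout,
$$
\eta_j=(1,0)\ \text{ for $j$ even},\qquad \eta_j=(1,1)\ \text{ for $j$ odd}.
$$

\begin{theo}\label{explosion}
There are numbers $\delta_n\in\,]0,1/2]$ and integers $R_n$ with the following property. Set $N_{0,0}=1$ and $N_{n,j}=R_n^{\,j}N_{n-1,n-1}$ for $1\le j\le n$. The series
\begin{equation}\label{datum}
\psi_0(x)=64\sum_{n\ge1}(1+\delta_n\cos x_1)\prod_{j=1}^n\cos(N_{n,j}\,\eta_j\cdot x)
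\end{equation}
converges in $L^2(\T^2)$, and $u_0=\nabla^\perp\psi_0$ belongs to $\partial BMO(\R^2)$. For every regularization, every $s\ge0$ and all $0<t_0<t_1$,
$$
\inf_{t_0\le t\le t_1}\|u^\epsilon(t)\|_{H^{-s}}\underset{\epsilon\to0}{\longrightarrow}+\infty .
$$
\end{theo}

Thus no sequence $u^{\epsilon_i}$ with $\epsilon_i\to0$ converges in $\mathcal D'(\T^2)$ at even one positive time, and none is bounded in $L^1([t_0,t_1]\times\T^2)$.

The second theorem shows that no other method of approximation does better on a large ball, and that the failure is typical. Let $\mathcal B_\varrho$ be the set of real periodic $\psi_0$ of mean zero with $\|\psi_0\|_*\le\varrho$. We give it the distance of $L^2(\T^2)$, for which it is complete. Let $\mathcal Y=C(]0,\infty[,L^2)$, with a distance $d$ defining uniform convergence on compact sets. For $\psi_0\in H^1$, let $S\psi_0\in\mathcal Y$ be the Leray solution with datum $\nabla^\perp\psi_0$.

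A \emph{scheme} is a sequence of continuous maps $S_i:\mathcal B_\varrho\to\mathcal Y$ such that $S_i\psi_0\to S\psi_0$ whenever $\psi_0$ is a trigonometric polynomial. Regularizations of the datum and the Galerkin method are examples. The maps $S_i$ need not solve any equation.

\begin{theo}\label{generic}
Let $\varrho>64$ and let $(S_i)$ be a scheme. There is a dense $G_\delta$ subset of $\mathcal B_\varrho$ on which the following holds: every Leray solution of mean zero, whatever its datum, is the limit in $\mathcal Y$ of a subsequence of $(S_i\psi_0)$.
\end{theo}

\begin{rema}
Plane flows solve the equations in every dimension $d\ge2$. Theorem \ref{explosion} therefore holds in $\partial BMO(\R^d)$, the regularized solutions being global and smooth for $t>0$.
\end{rema}

The proof of Theorem \ref{explosion} has four parts.
\begin{enumerate}
\item The $n$-th term of (\ref{datum}) has size $2^{-n/2}$ in $L^2$. Nevertheless it triggers a cascade of $n$ steps which adds about $2\cos x_1$ to the stream function.
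\item All Fourier coefficients in this cascade have a definite sign. The terms which the regularization cuts only in part cannot cancel the others.
\item The accumulated shear, of size $B\to\infty$, eventually destroys the remaining cascades. In coordinates carried by this shear we control the solution until a time slightly smaller than $1/B$.
\item At that time the ratio of enstrophy to energy is $o(\log B)$. It can only decrease afterwards, so the energy remains large.
\end{enumerate}
We write $C$ for absolute constants and $C_n$ for constants depending only on $n$. In particular $C_n$ never depends on the frequencies.

\subsection{One cascade: the amplitudes}

Fix $n\ge1$ and $\delta\in[0,1]$. For $p=(p_0,\dots,p_n)\in\Z^{n+1}\setminus\{0\}$, the \emph{level} $\ell(p)$ is the largest $j$ with $p_j\neq0$. All multi-indices will be taken in the finite set
$$
\mathcal I=\{p\neq0:\ \max_j|p_j|\le2^{n-\ell(p)}\}.
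$$
If $p,p'\in\mathcal I$ have the same level and $p+p'\neq0$ has a lower level, then $p+p'\in\mathcal I$.

Let $a_p\ge0$ be the Fourier coefficients of
$$
64\,(1+\delta\cos\theta_0)\cos\theta_1\cdots\cos\theta_n,\qquad\theta\in\T^{n+1}.
$$
They vanish unless $p\in\mathcal I$ and $\ell(p)=n$. Let $\mu=(\mu_p)_{\ell(p)=n}$ be \emph{weights}, that is, complex numbers with $|\mu_p|\le1$ and $\mu_{-p}=\overline{\mu_p}$. Set $g_p=\mu_pa_p$ if $\ell(p)=n$. Then define, by downward induction on the level,
\begin{equation}\label{rec}
g_r=\frac14\sum_{\substack{p+p'=r,\ \ \ell(p)=\ell(p')>\ell(r)\\ \ell(p)-\ell(r)\ \text{odd}}}g_p\,g_{p'},
\qquad G_j(\theta)=\sum_{\ell(p)=j}g_p\,e^{ip\cdot\theta}.
\end{equation}
Each $g_r$ is a polynomial in $\mu$ of degree at most $2^n$, with nonnegative coefficients and no constant term. We write $\tilde g_r$ and $\tilde G_j$ for the same objects built from the weights $|\mu_p|$. Thus
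\begin{equation}\label{major}
|g_r(\mu)|\le\tilde g_r\le g_r(\mathbf 1),
\end{equation}
where $\mathbf 1$ denotes the weights all equal to one. We regard $G_0$ as a function of $x_1=\theta_0$.

\begin{lemm}\label{ampli}
There is a number $\kappa_n\ge2^{2^n}$, depending only on $n$, such that for $\mu=\mathbf 1$ and $2^n\delta\le1$,
$$
\big|G_0-\kappa_n\delta\cos x_1\big|_4\le C\,2^n\kappa_n\delta^2 .
$$
\end{lemm}

\textsc{Proof:} Put $h=1+\delta\cos\theta_0$. By induction, for $j\ge1$, $G_j$ is a polynomial in $h$ of degree at most $2^{n-j}$. Its coefficients are trigonometric polynomials in $\theta_1,\dots,\theta_j$ which have nonnegative Fourier coefficients and do not depend on $\delta$. Hence $G_0$ is $P(h)$ minus its mean, where $P$ has nonnegative coefficients and degree at most $2^n$. We set $\kappa_n=P'(1)$.

Only the pairs of level $j+1$ contribute to the term of highest degree of $G_j$. For $j=n-d\ge1$ and $M=2^d$, this term is therefore
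$$
A_d\,h^M\big(\cos^M\theta_j-\langle\cos^M\rangle\big)\prod_{1\le i<j}\cos^M\theta_i ,
$$
where brackets denote the mean, and
$$
A_0=64,\qquad A_{d+1}=\tfrac14A_d^2\,\big\langle(\cos^M-\langle\cos^M\rangle)^2\big\rangle .
$$
The leading coefficient of $P$ is $A_n$.

For $M$ even, $\cos^M$ has $M$ nonzero Fourier coefficients apart from its mean, and their sum is $1-\langle\cos^M\rangle\ge1/2$. By the Cauchy-Schwarz inequality its variance is at least $1/(4M)$. This bound also holds for $M=1$. Hence $b_d=2^{-d-5}A_d$ satisfies $b_0=2$ and $b_{d+1}\ge b_d^2$, which gives $\kappa_n\ge A_n\ge2^{2^n}$.

Finally $0\le P^{(k)}(1)\le2^{n(k-1)}\kappa_n$ and $|\cos^kx_1|_4\le k^4$. Taylor's formula bounds the error by $\kappa_n\delta\sum_{k\ge2}k^4(2^n\delta)^{k-1}/k!$. $\blacksquare$

\subsection{One cascade: the approximate solution}

Let $R\ge2^{n+5}$, and let $N_0=1,N_1,\dots,N_n$ be integers with $N_j\ge RN_{j-1}$. Set
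$$
\Psi(x)=64\,(1+\delta\cos x_1)\prod_{j=1}^n\cos(N_j\eta_j\cdot x),\qquad \xi_p=\sum_jp_jN_j\eta_j .
$$
If $p$ has level $j$ and entries bounded by $2^{n+1}$, then
\begin{equation}\label{freq}
|\xi_p-p_jN_j\eta_j|\le2^{n+3}N_j/R\le N_j/4 .
\end{equation}
In particular $N_j/2\le|\xi_p|\le2^{n-j+1}N_j$ for $p\in\mathcal I$ of level $j$.

We keep from (\ref{stream}) only the interactions which lower the level. Set $c_p(t)=g_pe^{-|\xi_p|^2t}$ if $\ell(p)=n$. For $\ell(r)<n$, solve successively
$$
\dot c_r+|\xi_r|^2c_r=f_r:=\sum_{\substack{p+p'=r\\ \ell(p)=\ell(p')>\ell(r)}}q(\xi_p,\xi_{p'})\,c_p\,c_{p'},\qquad c_r(0)=0 .
$$
Define the real functions
$$
W=\sum_{\ell(p)\ge1}c_pe^{i\xi_p\cdot x},\qquad
\Theta=\sum_{\ell(p)=0}c_pe^{ip_0x_1},\qquad
\mathcal R=Q(W,W)-(\partial_t-\Delta)(W+\Theta).
$$
We have $\Theta(0)=0$. If $\mu_p=m(\xi_p)$ for a multiplier $m$, then $W(0)=m(D)\Psi$.

\begin{prop}\label{approx}
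Uniformly in $\delta$, $\mu$ and the frequencies,
\begin{gather}
|W(t)|_s\le C_n\sum_{j=1}^nN_j^s\,e^{-N_j^2t/4}\qquad(s=0,1,2),\label{eW}\\
\int_0^\infty|\mathcal R|_0\,dt\le\frac{C_n}R,\qquad\sup_t|\mathcal R|_0\le C_nN_n^2,\label{eR}\\
\sup_t|\Theta(t)|_4\le|\tilde G_0|_4+\frac{C_n}R,\label{eT}\\
|\Theta(t)-G_0|_0\le t\,|\tilde G_0|_2+\frac{C_n}R\qquad\text{for }t\ge R/N_1^2 .\label{eG}
\end{gather}
\end{prop}

\textsc{Proof:} Suppose that $|c_p|\le C_ne^{-N_j^2t/4}$ at all levels $j>i$. For $\ell(r)=i$ we get $|f_r|\le C_n\sum_{j>i}N_j^2e^{-N_j^2t/2}$. Since $|\xi_r|^2\ge N_i^2/4$, Duhamel's formula gives the same bound on $c_r$ at level $i$. This proves (\ref{eW}).

The residual $\mathcal R$ collects the terms $q(\xi_p,\xi_{p'})c_pc_{p'}e^{i\xi_{p+p'}\cdot x}$ of two kinds.
\begin{itemize}
\item The levels of $p$ and $p'$ differ, the larger being $j$. Then $|q|\le|\xi_p||\xi_{p'}|\le C_nN_j^2/R$.
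\item The three indices $p$, $p'$, $p+p'$ have the same level $j$. By (\ref{freq}), $|\xi_p\wedge\xi_{p'}|\le C_nN_j^2/R$ and $|\xi_p+\xi_{p'}|\ge N_j/2$. The first formula in (\ref{symbol}) gives again $|q|\le C_nN_j^2/R$.
\end{itemize}
In both cases $|c_pc_{p'}|\le C_ne^{-N_j^2t/4}$, and (\ref{eR}) follows.

Now let $p+p'=r$ with $\ell(p)=\ell(p')=j>i=\ell(r)$, and put $\nu_{pp'}=|\xi_p|^2+|\xi_{p'}|^2$. Up to relative errors $C_n/R$, the vectors $\xi_p$ and $\xi_{p'}$ are opposite and parallel to $\eta_j$, and $\xi_r$ is parallel to $\eta_i$. The second formula in (\ref{symbol}) reduces for $l=-k$ to $-(k\wedge e)(k\cdot e)$. It gives
\begin{equation}\label{gamma}
\Big|\frac{q(\xi_p,\xi_{p'})}{\nu_{pp'}}-\gamma_{ij}\Big|\le\frac{C_n}R,\qquad
\gamma_{ij}=\begin{cases}(-1)^i/4&\text{if $j-i$ is odd,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $s_n=1$, and $s_j=(-1)^j$ for $j<n$. We claim that at each level $j\ge1$,
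\begin{equation}\label{L2}
N_j\,\big\|c_p-s_jg_pe^{-|\xi_p|^2t}\big\|_{L^2(\R^+)}\le C_n/R .
\end{equation}
This is trivial for $j=n$. Assume it for all $j>i$, where $i\ge0$, and let $\ell(r)=i$. By (\ref{gamma}), the Cauchy-Schwarz inequality and $s_j^2=1$,
\begin{equation}\label{source}
\Big\|f_r-\frac{(-1)^i}4\sum g_pg_{p'}\,\nu_{pp'}e^{-\nu_{pp'}t}\Big\|_{L^1(\R^+)}\le\frac{C_n}R ,
\end{equation}
where the sum is the one in (\ref{rec}). Put $\lambda=|\xi_r|^2$ and $\nu=\nu_{pp'}$, so that $\nu\ge R^2N_i^2/2\ge2\lambda$. Then
$$
\int_0^te^{-\lambda(t-t')}\nu e^{-\nu t'}dt'=\frac{\nu}{\nu-\lambda}\big(e^{-\lambda t}-e^{-\nu t}\big).
$$
This differs from $e^{-\lambda t}$ by at most $C_n/(RN_i)$ in $L^2(\R^+)$. By Young's inequality, the error in (\ref{source}) contributes at most $C_n/(RN_i)$ as well. This proves the claim.

For $i=0$, the last integral lies in $[0,1]$ and differs from $1$ by at most $\lambda t+e^{-\nu t}$. Moreover $\nu t\ge R/2$ if $t\ge R/N_1^2$. Hence (\ref{source}) gives (\ref{eT}) and (\ref{eG}). $\blacksquare$

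\subsection{Proof of the explosion}

We take $\delta_n=2/\kappa_n$. Then $\delta_n\le1/2$, $2^n\delta_n\le1$ and $\sum2^n\delta_n<\infty$. The $n$-th term $\Psi_n$ of (\ref{datum}) is a cascade with $R=R_n$ and $N_j=N_{n,j}$. The integers $R_n$ are fixed in (\ref{growth}) below, and the bound $\|\psi_0\|_*<\infty$ is proved in Section 3.

We first consider the sum of the first $J$ cascades, each with its own weights. All bounds will be independent of $J$ and of the weights. Let $W_n,\Theta_n,\mathcal R_n$ be the functions attached to the $n$-th cascade, taken to be zero for $n>J$. Let $\beta_n$ and $\tilde\beta_n$ be the coefficients of $e^{ix_1}$ in its functions $G_0$ and $\tilde G_0$. By Lemma \ref{ampli} and (\ref{major}),
\begin{equation}\label{beta}
|\beta_n|\le\tilde\beta_n\le\beta_n(\mathbf 1),\qquad1\le\beta_n(\mathbf 1)\le C,\qquad|\tilde G_0|_4\le2\tilde\beta_n+C2^n\delta_n .
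\end{equation}
From now on in this subsection we set
$$
W=\sum_nW_n,\quad\Theta=\sum_n\Theta_n,\quad\mathcal R=Q(W,W)-(\partial_t-\Delta)(W+\Theta),\quad B=\sum_n\tilde\beta_n .
$$

\paragraph{Choice of the frequencies.} The $n$-th cascade is essentially over at the time
$$
\tau_n=\frac{R_n}{N_{n,1}^2}=\frac1{R_nN_{n-1,n-1}^2}.
$$
Note that $\tau_n\le\tau_{n-1}/R_n$. By (\ref{eW}), the quantity
$$
\sup_{t\in I}|W_k|_0+\big\||W_k|_1\big\|_{L^2(I)}+\big\||W_k|_2\big\|_{L^1(I)}
$$
is at most $C_k$ for $I=\R^+$, and at most $C_k/R_k$ for $I=[\tau_k,\infty[$.

Next, $\mathcal R=\sum_k\mathcal R^{(k)}$ with $\mathcal R^{(k)}=\mathcal R_k+2Q(W_k,\sum_{k'<k}W_{k'})$. We have $\int_0^\infty|W_k|_1\le C_k/N_{k,1}$ and $\sum_{k'<k}|W_{k'}|_1\le C_kN_{k-1,k-1}$. Together with (\ref{eR}), this gives
$$
\int_0^\infty|\mathcal R^{(k)}|_0\le\frac{C_k}{R_k},\qquad\sup_t|\mathcal R^{(k)}|_0\le C_kN_{k,k}^2 .
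$$
On $[0,\tau_n]$ we use the first bound for $k\ge n$ and the second for $k<n$.

It follows that there is an increasing sequence $\Lambda_n\ge2^{n+5}$, independent of the $R_k$ and larger than the constants $C_n$ above, with the following property. If
\begin{equation}\label{growth}
R_n\ge\exp\exp(\Lambda_{n+1}^3)\qquad\text{for all }n,
\end{equation}
then $\sum\Lambda_k/R_k\le1$ and
\begin{gather}
\sup_{t\ge\tau_{n+1}}|W|_0+\int_{\tau_{n+1}}^\infty\big(|W|_1^2+|W|_2\big)dt\le\Lambda_n,\label{E1}\\
\int_0^{\tau_n}|\mathcal R|_0\,dt\le\sum_{k\ge n}\frac{\Lambda_k}{R_k}.\label{E2}
\end{gather}
We fix any increasing sequence of integers satisfying (\ref{growth}). By (\ref{eT}) and (\ref{beta}), when $B$ is large,
\begin{equation}\label{E3}
\sup_t|\Theta(t)|_4\le\sum_n\Big(2\tilde\beta_n+C2^n\delta_n+\frac{\Lambda_n}{R_n}\Big)\le3B .
\end{equation}

\begin{prop}\label{key}
Let $K_0>0$, $s\ge0$ and $0<t_0<t_1$. There is $B_0$ such that, if
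$$
B\ge B_0\qquad\text{and}\qquad\sum_n|\beta_n-\tilde\beta_n|\le K_0,
$$
then the solution with datum $\nabla^\perp W(0)$ satisfies $\|u(t)\|_{H^{-s}}\ge\sqrt B$ on $[t_0,t_1]$.
\end{prop}

\textsc{Proof:} Asymptotic notation refers to $B\to\infty$. Set
$$
\sigma=(\log B)^{-1/4},\qquad T=\sigma/B,
$$
and define $n_*$ by $\tau_{n_*+1}<T\le\tau_{n_*}$. Then $n_*\to\infty$. Also $B^2\ge1/T\ge R_{n_*}$, so that by (\ref{growth})
\begin{equation}\label{slow}
e^{C\Lambda_{n_*+1}}=(\log B)^{o(1)}\qquad\text{for every fixed }C.
\end{equation}

\medskip

\emph{Step 1: coordinates carried by the shear.} Let $\psi$ be the smooth solution of (\ref{stream}) with datum $W(0)$, and write $\psi=\Theta+\chi$. Primes denote derivatives in $x_1$. The vorticity equation becomes
\begin{equation}\label{chi}
(\partial_t+\Theta'\partial_2)\Delta\chi+\{\chi,\Delta\chi\}-\Theta'''\partial_2\chi-\Delta^2\chi=-\Delta(\partial_t-\Delta)\Theta .
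\end{equation}
For a function $f$ set
$$
f^\sharp(t,x)=f\Big(t,x_1,x_2+\int_0^t\Theta'(t',x_1)\,dt'\Big).
$$
This change of variables preserves the measure and the averages in $x_2$. It turns $\partial_t+\Theta'\partial_2$ into $\partial_t$. It turns $\partial_1$ into $D_1=\partial_1-a\partial_2$, where $a=\int_0^t\Theta''$, and $\Delta$ into $L=D_1^2+\partial_2^2$.

By (\ref{E3}), $|a|_2\le3Bt\le3\sigma$ on $[0,T]$. Moreover
$$
(D_1^2-\partial_1^2)f=-2\partial_1\partial_2(af)+\partial_2(a'f)+\partial_2^2(a^2f),\qquad(D_1\partial_2-\partial_1\partial_2)f=-\partial_2^2(af).
$$
After composition with $\Delta^{-1}$ on the left, these two operators have norm at most $CBt$ for $|\cdot|_0$ and for $|\cdot|_1$. On functions of mean zero we may thus write
$$
\Delta^{-1}L=I+E,\qquad K=(I+E)^{-1},
$$
where $E$ and $K-I$ have norm at most $CBt$ for both norms.

Let $\varphi=\Delta^{-1}\big((\Delta\chi)^\sharp\big)$, so that $\chi^\sharp=K\varphi$. We use the identity
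$$
\{f,\Delta f\}=\partial_1\partial_2\big((\partial_1f)^2-(\partial_2f)^2\big)+(\partial_2^2-\partial_1^2)(\partial_1f\,\partial_2f).
$$
It shows that $-\Delta^{-1}\big(\{\chi,\Delta\chi\}^\sharp\big)=Q^\sharp(\varphi,\varphi)$, where $Q^\sharp$ is obtained from $Q$ by replacing $\partial_1$ with $D_1$ and $f$ with $Kf$ on the right-hand side. By the preceding bounds,
$$
|Q^\sharp(f,g)-Q(f,g)|_0\le CBt\,|f|_1|g|_1 .
$$
Set $\mathcal Mf=\Delta^{-1}\partial_2(\Theta'''Kf)$, so that $|\mathcal Mf|_0\le CB|f|_0$. Equation (\ref{chi}) now reads
$$
(\partial_t-\Delta)(\varphi+\Theta)=Q^\sharp(\varphi,\varphi)+E\Delta\varphi+\mathcal M\varphi .
$$
The transport term $\Theta'\partial_2$, of size $B$ times a frequency, has disappeared.

\medskip

\emph{Step 2: the error.} The function $z=\varphi-W$ vanishes at $t=0$ and satisfies
\begin{align*}
(\partial_t-\Delta)z={}&\mathcal R+(Q^\sharp-Q)(W,W)+E\Delta W+\mathcal MW\\
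&+2Q^\sharp(W,z)+Q^\sharp(z,z)+\mathcal Mz+E\Delta z .
\end{align*}
On $[0,T]$ we have $|E\Delta z|_0\le C\sigma|z|_2\le|z|_2/8$. We can thus apply Lemma \ref{gronwall} with $w=|W|_1$, $b=B$ and
$$
F=|\mathcal R|_0+CBt\big(|W|_1^2+|W|_2\big)+CB|W|_0 .
$$
Cut $]0,T]$ into the intervals $I_n=\,]\tau_{n+1},\tau_n]\,\cap\,]0,T]$, $n\ge n_*$. For $t\in I_n$, (\ref{E1}) gives $\int_t^T(w^2+b)\le\Lambda_n+1$. By (\ref{E1}) and (\ref{E2}),
$$
\int_{I_n}F\le\sum_{k\ge n}\frac{\Lambda_k}{R_k}+C\Lambda_nB\min(\tau_n,T).
$$
We have $B\min(\tau_n,T)\le\sigma$ for all $n$, and $B\tau_n\le\sigma/R_n$ for $n\ge n_*+2$. The quantity $Y$ of Lemma \ref{gronwall} is therefore at most
$$
\sigma\,e^{C\Lambda_{n_*+1}}+\sum_{k\ge n_*}\frac{e^{C\Lambda_k}}{R_k}.
$$
This tends to $0$ by (\ref{slow}) and (\ref{growth}). For $B$ large we conclude that
\begin{equation}\label{zsmall}
\sup_{[0,T]}|z|_0+\int_0^T|z|_2\,dt\le1 .
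\end{equation}

\medskip

\emph{Step 3: energy and enstrophy at one time.} Since $T/2\ge\tau_{n_*+2}$, estimates (\ref{E1}) and (\ref{zsmall}) provide $t_*\in[T/2,T]$ with $|\varphi(t_*)|_2\le2(\Lambda_{n_*+1}+1)/T$. The vorticity $\omega=\Delta\psi$ satisfies $\omega^\sharp=\Theta''+\Delta\varphi$. By (\ref{slow}),
$$
\|\omega(t_*)\|_{L^2}\le3B+2(\Lambda_{n_*+1}+1)B/\sigma\le B(\log B)^{1/3}.
$$
The functions $\omega$ and $\omega^\sharp$ have the same average in $x_2$, and $W$ has no Fourier mode $e_1=(1,0)$. Hence
$$
\hat\psi(t_*,e_1)=\hat\Theta(t_*,e_1)+\hat z(t_*,e_1).
$$
We apply (\ref{eG}) to the cascades $n\ge n_*+2$, for which $t_*\ge\tau_n$. Each of the others contributes $O(1)$, by (\ref{eT}) and (\ref{beta}). Since $TB\le1$, we get
$$
|\hat\psi(t_*,e_1)-B|\le K_0+C(n_*+1).
$$
By (\ref{slow}), $n_*=o(B)$. Thus $\|u(t_*)\|_{L^2}\ge B/2$, and
$$
\mathcal D:=\frac{\|\omega(t_*)\|_{L^2}^2}{\|u(t_*)\|_{L^2}^2}\le4(\log B)^{2/3}.
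$$

\medskip

\emph{Step 4: later times.} For $B$ large we have $t_*<t_0$. Lemma \ref{dirichlet} then gives, on $[t_0,t_1]$,
$$
\|u(t)\|_{H^{-s}}\ge\frac B2\,\mathcal D^{-s/2}e^{-\mathcal Dt_1}=B^{1-o(1)} .\quad\blacksquare
$$

\medskip

\textsc{Proof of Theorem \ref{explosion}:} Give the cascades the weights $\mu_p=m_\epsilon(\xi_p)$. We first check that $\sum|\beta_n-\tilde\beta_n|$ is bounded independently of $\epsilon$ and $J$. In case (a) this sum is zero.

In case (b), recall that $\beta_n$ is a polynomial in the weights of degree at most $2^n$, with no constant term and nonnegative coefficients of bounded sum. At level $n$ we have $N_{n,n}/2\le|\xi_p|\le2N_{n,n}$. Also $|\hat\rho(\xi)-1|\lesssim|\xi|$ and $|\hat\rho(\xi)|\lesssim1/|\xi|$, with constants depending on $\rho$. Therefore
$$
|\beta_n-\tilde\beta_n|\lesssim\min\Big(1,\ 2^n\epsilon N_{n,n},\ \frac1{\epsilon N_{n,n}}\Big).
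$$
For small $\epsilon$, let $n_0$ be the last index with $\epsilon N_{n_0,n_0}\le1$. The terms $n<n_0$ are $\lesssim2^n/R_{n+1}$, and the terms $n\ge n_0$ are $\lesssim2^{n_0-n}$. The sum is thus bounded.

Now fix $J_0$. For each $n$, $\tilde\beta_n\to\beta_n(\mathbf 1)\ge1$ as $\epsilon\to0$. So for $\epsilon$ small we have $B\ge J_0/2$ for all $J\ge J_0$. If $J_0\ge2B_0$, Proposition \ref{key} bounds the $H^{-s}$ norm of the corresponding solutions from below by $\sqrt{J_0/2}$ on $[t_0,t_1]$.

As $J\to\infty$, their data converge in $L^2$ to $m_\epsilon(D)u_0$. Indeed (\ref{datum}) converges in $L^2$ and $|k|m_\epsilon(k)$ is bounded. By Theorem \ref{leray} the lower bound passes to $u^\epsilon$. Since $J_0$ is arbitrary, the theorem follows. $\blacksquare$

\subsection{Proof of the generic statement}

In this subsection all trigonometric polynomials are real and of mean zero. We first show that a cascade can stand in for any Fourier mode.

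\begin{lemm}\label{onemode}
Let $\varrho>64$ and $\epsilon>0$. Let $g,b$ be trigonometric polynomials with $\|g\|_*<\varrho$. Let $c=\lambda\cos(k\cdot x+\alpha)$ with $\lambda>0$ and $k\in\Z^2\setminus\{0\}$. There is a trigonometric polynomial $\phi$ such that
$$
\|\phi\|_{L^2}<\epsilon,\qquad\|g+\phi\|_*<\varrho,\qquad d\big(S(b+\phi),S(b+c)\big)<\epsilon .
$$
\end{lemm}

\textsc{Proof:} Take the cascade $\Psi$ with $\delta=\lambda/\kappa_n$, $N_j=R^j$ and $\mu=\mathbf 1$, for $n$ large. Set $\phi=\Psi\circ\Gamma$, where $\Gamma(x)=(k\cdot x+\alpha,\,k^\perp\cdot x)$.

The map $\Gamma$ is a direct similarity which preserves periodicity. Equation (\ref{stream}) is invariant under $\psi(t,x)\mapsto\psi(|k|^2t,\Gamma x)$. We apply this transformation to $W$ and $\Theta$ and keep their names. Proposition \ref{approx} remains valid, with $G_0\circ\Gamma$ in place of $G_0$ and with constants depending on $k$.

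Fix $n$ and let $R\to\infty$. Constants may now depend on $n$, $k$ and $b$. The function $V=W+\Theta+b$ equals $b+\phi$ at $t=0$. By Proposition \ref{approx}, and since $\int_0^\infty|W|_1\lesssim1/R$,
$$
\int_0^{2/R}\big|Q(V,V)-(\partial_t-\Delta)V\big|_0\,dt\lesssim\frac1R,\qquad\int_0^{2/R}|V|_1^2\,dt\lesssim1 .
$$
Let $\psi$ solve (\ref{stream}) with datum $b+\phi$, and let $z=\psi-V$. Lemma \ref{gronwall} gives
$$
\sup_{[0,2/R]}|z|_0+\int_0^{2/R}|z|_2\,dt\lesssim\frac1R .
$$
So there is $t_R\in[1/R,2/R]$ with $|z(t_R)|_2\lesssim1$, and hence $|z(t_R)|_1\lesssim R^{-1/2}$.

By (\ref{eW}), $|W(t_R)|_1\to0$. By (\ref{eG}), $\Theta(t_R)\to G_0\circ\Gamma$, in any norm since only finitely many modes are involved. Thus $\psi(t_R)\to b+G_0\circ\Gamma$ in $H^1$, while $t_R\to0$. Theorem \ref{leray} gives
$$
S(b+\phi)\underset{R\to\infty}{\longrightarrow}S(b+G_0\circ\Gamma)\quad\text{in }\mathcal Y .
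$$
By Lemma \ref{ampli}, $G_0\circ\Gamma\to c$ in $H^1$ as $n\to\infty$. The last inequality of the lemma therefore holds if we take first $n$ and then $R$ large. So do the first two, by Lemma \ref{size} and Proposition \ref{ball} below. $\blacksquare$

\begin{prop}\label{steer}
Let $\varrho>64$ and $\epsilon>0$, and let $f,g$ be trigonometric polynomials with $\|g\|_*<\varrho$. There is a trigonometric polynomial $g'$ such that
$$
\|g'\|_*<\varrho,\qquad\|g'-g\|_{L^2}<\epsilon,\qquad d(Sg',Sf)<\epsilon .
$$
\end{prop}

\textsc{Proof:} Write $f-g=c_1+\dots+c_J$, where the $c_j$ are single modes, and set $g_0=g$. At step $j$, apply Lemma \ref{onemode} with $g_{j-1}$ in place of $g$, with $b=g_{j-1}+c_{j+1}+\dots+c_J$, with $c=c_j$ and with $\epsilon/J$. Put $g_j=g_{j-1}+\phi$. Then $\|g_j\|_*<\varrho$ and
$$
d\big(S(g_j+c_{j+1}+\dots+c_J),\,S(g_{j-1}+c_j+\dots+c_J)\big)<\epsilon/J .
$$
Summing over $j$ shows that $g'=g_J$ has the required properties. $\blacksquare$

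\medskip

\textsc{Proof of Theorem \ref{generic}:} Let $(f_a)_{a\ge1}$ be a sequence of trigonometric polynomials which is dense among the real $H^1$ functions of mean zero. For $a,l\ge1$ set
$$
U_{a,l}=\{\psi_0\in\mathcal B_\varrho:\ d(S_i\psi_0,Sf_a)<1/l\ \text{ for some }i\ge l\}.
$$
This set is open, because each $S_i$ is continuous.

Fej\'er means are averages of translates, so they do not increase $\|\cdot\|_*$. Hence the trigonometric polynomials with $\|g\|_*<\varrho$ are dense in $\mathcal B_\varrho$. By Proposition \ref{steer}, those which also satisfy $d(Sg,Sf_a)<1/l$ are still dense. They belong to $U_{a,l}$, since $S_ig\to Sg$.

By Baire's theorem $\bigcap U_{a,l}$ is a dense $G_\delta$. For $\psi_0$ in this set, every $Sf_a$ is a limit point of $(S_i\psi_0)$. The set of limit points is closed, and by Theorem \ref{leray} the $Sf_a$ are dense among the Leray solutions. $\blacksquare$

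\section{The space $\partial BMO$ and the size of the data}

\subsection{One cascade}

A cascade is bounded, and it is small in mean square on every disc much larger than $1/N_1$.

\begin{lemm}\label{size}
We have $\|\Psi\|_\infty\le64(1+\delta)$ and $\|\nabla\Psi\|_\infty\le CN_n$. For every disc $D$ of radius $r$,
$$
\avg_D\Psi^2\le C\Big(2^{-n}+\frac1{rN_1}\Big).
$$
\end{lemm}

\textsc{Proof:} We have $|\Psi|_0=64(1+\delta)$, and the frequencies of $\Psi$ are at most $2N_n$. This gives the first two bounds. Next, $\Psi^2\le128^2\prod_j\cos^2(N_j\eta_j\cdot x)$. By (\ref{freq}), this product is $2^{-n}$ plus a trigonometric polynomial whose frequencies are at least $N_1/2$ and whose coefficients have total modulus at most one. The mean of $e^{ik\cdot x}$ on $D$ is $O(1/(r|k|))$, and the result follows. $\blacksquare$

\subsection{The data used in the theorems}

\begin{prop}
The series (\ref{datum}) converges in $L^2(\T^2)$, and $\|\psi_0\|_*\le C$.
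\end{prop}

\textsc{Proof:} Lemma \ref{size} gives $\|\Psi_n\|_{L^2}\le C2^{-n/2}$, hence the convergence. Let $D$ have radius $r$, and let $n_0\ge1$ be the first index with $rN_{n_0,n_0}>1$.
\begin{itemize}
\item The terms $n<n_0$ oscillate on $D$ by at most $Cr\sum_{n<n_0}N_{n,n}\le C$.
\item The term $n_0$ is bounded by $128$.
\item For $n>n_0$ we have $rN_{n,1}\ge R_n$. These terms contribute at most $C\sum_n(2^{-n}+1/R_n)^{1/2}\le C$ in quadratic mean. $\blacksquare$
\end{itemize}

\begin{prop}\label{ball}
Let $g$ be smooth with $\|g\|_*<\varrho$, where $\varrho>64$. Let $\phi=\Psi\circ\Gamma$ be as in the proof of Lemma \ref{onemode}. Then $\|g+\phi\|_*<\varrho$ for $n$ and $R$ large.
\end{prop}

\textsc{Proof:} Choose $r_0>0$ with $64+2r_0\|\nabla g\|_\infty<\varrho$. On discs of radius $r\le r_0$, the quadratic mean oscillation of $g+\phi$ is at most $64(1+\delta)+2r_0\|\nabla g\|_\infty$. This is less than $\varrho$ for $n$ large, since $\delta\to0$. The map $\Gamma$ sends discs to discs and does not decrease their radii. So for $r\ge r_0$, Lemma \ref{size} bounds the oscillation by $\|g\|_*+C(2^{-n}+1/(r_0R))^{1/2}$. $\blacksquare$

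\section{Conclusion}

The situation in dimension two is now the following.
\begin{itemize}
\item Small data of $\partial BMO$ \cite{KT}, and data of any size in the closure of the Schwartz class \cite{Ger}, have global solutions.
\item On a fixed ball of $\partial BMO$ there is no a priori estimate, even for smooth data, at a fixed time and in a negative Sobolev norm. To see this, take $g=0$ and $f=\lambda\cos x_1$ in Proposition \ref{steer}, with $\lambda$ large.
\item For the datum (\ref{datum}), every regularization diverges along every subsequence.
\item On a large ball no scheme converges. For generic data, its limit points include all Leray solutions.
\end{itemize}
The existence question of \cite{Ger} thus has a negative answer for solutions obtained by regularizing the datum.

We have not proved that the datum (\ref{datum}) has no solution of any kind. Solutions fed from infinite frequency, in the spirit of \cite{CDP}, are not excluded, but they cannot be limits of the $u^\epsilon$. Our data are periodic, and we do not treat data which decay at infinity. The divergence we obtain is also very slow, and we do not know its best possible rate.

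\section{Appendix: two elementary lemmas}

\begin{lemm}[Stability]\label{gronwall}
Let $z$ be smooth on $[0,T]\times\T^2$, of mean zero, with $z(0)=0$. Suppose that
$$
|(\partial_t-\Delta)z|_0\le F+C_0\big(w|z|_1+|z|_1^2+b|z|_0\big)+\tfrac18|z|_2 ,
$$
where $F,w,b$ are nonnegative bounded functions of time and $C_0\ge1$. Set
$$
Y=\int_0^TF(t)\exp\Big(2C_0^2\int_t^T(w^2+b)\Big)dt .
$$
If $Y\le1/(8C_0)$, then $\sup_{[0,T]}|z|_0\le Y$ and $\int_0^T|z|_2\le2Y$.
\end{lemm}

\textsc{Proof:} Summing the equations for the Fourier coefficients gives, for almost every $t$,
$$
\frac d{dt}|z|_0+|z|_2\le|(\partial_t-\Delta)z|_0 .
$$
Since $|z|_1^2\le|z|_0|z|_2$, we have $C_0w|z|_1\le\frac18|z|_2+2C_0^2w^2|z|_0$. As long as $|z|_0\le1/(4C_0)$, we also have $C_0|z|_1^2\le\frac14|z|_2$. The function $y=|z|_0+\frac12\int_0^t|z|_2$ then satisfies $y'\le F+2C_0^2(w^2+b)y$, so that $y\le Y$. By continuity this holds on all of $[0,T]$. $\blacksquare$

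\medskip

The second lemma is the classical monotonicity of the Dirichlet quotient for periodic plane flows, see \cite{FS}. We use the norms $\|u\|_{H^{-s}}^2=\sum_{k\neq0}|k|^{-2s}|\hat u(k)|^2$.

\begin{lemm}[Dirichlet quotient]\label{dirichlet}
Let $u$ be a smooth solution of $(NS)$ on $\T^2$, of mean zero, with $u(t_*)\neq0$. Set $\mathcal D=\|\omega(t_*)\|_{L^2}^2/\|u(t_*)\|_{L^2}^2$. For $t\ge t_*$ and $s\ge0$,
$$
\|u(t)\|_{H^{-s}}\ge\mathcal D^{-s/2}\,e^{-\mathcal D(t-t_*)}\,\|u(t_*)\|_{L^2}.
$$
\end{lemm}

\textsc{Proof:} Let $\mathcal E=\|u\|_{L^2}^2$, $\mathcal Z=\|\omega\|_{L^2}^2$ and $\mathcal P=\|\nabla\omega\|_{L^2}^2$. Then $\mathcal E'=-2\mathcal Z$, $\mathcal Z'=-2\mathcal P$ and $\mathcal Z^2\le\mathcal E\mathcal P$. So $\mathcal Z/\mathcal E$ is nonincreasing while $\mathcal E>0$. It follows that $\mathcal E'\ge-2\mathcal D\mathcal E$ for $t\ge t_*$, which is the result for $s=0$. For $s>0$, interpolation gives
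$$
\|u\|_{L^2}^{1+s}\le\|u\|_{H^{-s}}\|\omega\|_{L^2}^s\le\mathcal D^{s/2}\|u\|_{H^{-s}}\|u\|_{L^2}^s .\quad\blacksquare
$$

\begin{thebibliography}{99}

\bibitem{AGKR} D. Albritton, J. Guillod, M. Korobkov, X. Ren, \emph{Forward self-similar solutions to the 2D Navier-Stokes equations}, arXiv:2601.03161.

\bibitem{BP} J. Bourgain, N. Pavlovi\'c, \emph{Ill-posedness of the Navier-Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008), 2233--2247.

\bibitem{CDP} A. Cheskidov, M. Dai, S. Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations}, arXiv:2511.09556.

\bibitem{CH} A. Cheskidov, H. Hou, \emph{Global existence of smooth solutions to the Navier-Stokes equations for initial data with infinite energy}, arXiv:2610.18797.

\bibitem{CP} M. P. Coiculescu, S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data}, arXiv:2503.14699.

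\bibitem{CF} P. Constantin, C. Foias, \emph{Navier-Stokes Equations}, University of Chicago Press, 1988.

\bibitem{FS} C. Foias, J.-C. Saut, \emph{Asymptotic behavior, as $t\to+\infty$, of solutions of Navier-Stokes equations and nonlinear spectral manifolds}, Indiana Univ. Math. J. 33 (1984), 459--477.

\bibitem{GP} I. Gallagher, F. Planchon, \emph{On global infinite energy solutions to the Navier-Stokes equations in two dimensions}, Arch. Ration. Mech. Anal. 161 (2002), 307--337.

\bibitem{Ger} P. Germain, \emph{Existence globale de solutions d'\'energie infinie de l'\'equation de Navier-Stokes 2D}, arXiv preprint, December 2004.

\bibitem{KT} H. Koch, D. Tataru, \emph{Well-posedness for the Navier-Stokes equations}, Adv. Math. 157 (2001), 22--35.

\bibitem{LL} Z. Lei, F. Lin, \emph{Global mild solutions of Navier-Stokes equations}, Comm. Pure Appl. Math. 64 (2011), 1297--1304.

\bibitem{MNY} C. Miao, Y. Nie, W. Ye, \emph{Non-uniqueness of smooth solutions to the Navier-Stokes equations on torus $\T^2$}, arXiv:2602.19074.

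\bibitem{Pal} S. Palasek, \emph{Arbitrary norm growth in the 3D Navier-Stokes equations}, arXiv:2509.18595.

\end{thebibliography}

\end{document}
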